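\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\bf Codegree densities beyond $K_4^-$: cones, $F_{3,3}$ and $K_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The codegree density $\pi_2(F)$ of a $3$-graph $F$ is the limiting value of the largest normalised minimum codegree of an $F$-free $3$-graph. The cone $S(G)$ over a graph $G$ is obtained by adding one new vertex to all edges of $G$, so that $K_4^-$ is the cone over a triangle. We prove an asymptotic Erd\H{o}s--Stone theorem for cones: for every graph $G$ with at least one edge,
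\[\pi_2(S(G))=1-\frac{3}{\chi(G)}+O\left(\frac1{\chi(G)^2}\right).\]
For the Tur\'an density the constant $3$ is replaced by $1$. We also determine the codegree density of the Mubayi--R\"odl $3$-graph $F_{3,3}$, which is $1/2$. Further, we show that $\pi_2(K_5)>0.678>2/3$, so the natural extension of the Czygrinow--Nagle conjecture to larger cliques fails in its first case. As a by-product we obtain a short computer-free proof of the theorem of Falgas-Ravry, Pikhurko, Vaughan and Volec that $\pi_2(K_4^-)=1/4$.\\
\textbf{Mathematics classification codes:} 05C35; 05C65; 05D40.
\end{abstract}

\section{Introduction}

How large a minimum codegree forces a given $3$-graph? This variant of Tur\'an's problem, first studied systematically by Mubayi and Zhao~\cite{MZ}, has been solved in few cases. For the smallest non-trivial $3$-graph $K_4^-$ it was solved by Falgas-Ravry, Pikhurko, Vaughan and Volec~\cite{FPVV}, by a flag algebra computation on seven vertices. Their result is an analogue of Mantel's theorem, since it says when some link contains a triangle. This paper treats the corresponding analogue of the Erd\H{o}s--Stone theorem, together with two other standard open cases.

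\subsection{Notation}
Let $H$ be a $3$-graph. The \emph{link} of a vertex $x$ is the graph formed by the pairs $yz$ with $xyz\in E(H)$. We write $N(xy)=\{z: xyz\in E(H)\}$, and $\delta_2(H)$ for the minimum of $|N(xy)|$ over all pairs. The number of edges inside a vertex set $U$ is $e(U)$. Let $\mathrm{ex}_2(n,F)$ be the largest value of $\delta_2(H)$ for an $n$-vertex $H$ with no copy of $F$. The \emph{codegree density} is $\pi_2(F)=\lim_{n\to\infty}\mathrm{ex}_2(n,F)/n$. This limit exists, and does not change when $F$ is replaced by a blow-up~\cite{MZ}. The usual Tur\'an density is denoted by $\pi(F)$.

We write $K_t$ for the complete $3$-graph on $t$ vertices. The \emph{cone} $S(G)$ over a graph $G$ has one extra vertex $x$ and the edges $xyz$ for $yz\in E(G)$. The \emph{star} $S_t$ is the cone over the complete graph on $t$ vertices; thus $S_3=K_4^-$. The $3$-graph $F_{3,3}$ has vertices $a,b,c,x,y,z$. Its edges are $abc$ and the nine triples with one vertex in $\{a,b,c\}$ and two in $\{x,y,z\}$.

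\subsection{Results}
Let $\chi(G)=k+1$. The Erd\H{o}s--Stone theorem, applied to one link, gives $\pi_2(S(G))\le\pi(S(G))\le 1-1/k$. For the Tur\'an density this is asymptotically sharp. Indeed, blowing up the non-collinear triples of a projective plane of order $q\le k-1$ gives $k$-colourable links (compare~\cite{EIL}), whence $\pi(S(G))=1-(1+o(1))/k$. There a missing triple serves the links of all three of its vertices. Our first theorem says that under a codegree condition it can essentially serve only one.

\begin{theorem}[Cones]\label{thm:cone}
For every graph $G$ with $\chi(G)=k+1\ge4$,
\[\frac{k^2-3k+3}{k^2-1}\ \le\ \pi_2(S(G))\ \le\ 1-\frac3k+\frac{400}{k^2}.\]
In particular, $\pi_2(S(G))=1-3/k+O(1/k^2)$.
\end{theorem}

We have not optimised the constant $400$. For $S_4$, the next star after $K_4^-$, the lower bound is $3/8$. Our second result is an exact value.

\begin{theorem}[Codegree density of $F_{3,3}$]\label{thm:F33}
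$\pi_2(F_{3,3})=1/2$.
\end{theorem}

Czygrinow and Nagle~\cite{CN} conjectured that $\pi_2(K_4)=1/2$. Falgas-Ravry~\cite{FR} extended their construction to show that $\pi_2(K_t)\ge 1-1/(t-2)$ for all $t\geq 4$, and found quite different constructions attaining the same bound. Lo and Zhao~\cite{LZ} proved that the bound is not sharp for large $t$. We show that it already fails to be sharp for $t=5$.

\begin{theorem}[Cliques]\label{thm:K5}
$\displaystyle \pi_2(K_5)\ge\frac{5+2\sqrt{13}}{18}=0.6783\ldots>\frac23$.
\end{theorem}

The Czygrinow--Nagle conjecture itself is not settled here.

Our upper bounds share one idea. We apply the codegree condition to pairs of vertices which are almost indistinguishable. Such pairs may form a vanishing proportion of all pairs, so they carry almost no weight in counts of small subgraphs. The same idea gives a one-page proof that $\pi_2(K_4^-)\le1/4$. None of our proofs uses a computer.

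\subsection{Background}
Besides $K_4^-$, the $3$-graphs with known positive codegree density include the Fano plane~\cite{M}, $F_{3,2}$~\cite{FMPV}, long tight cycles of length not divisible by three~\cite{PSS}, and certain zycles~\cite{W}. Mubayi and R\"odl~\cite{MR} proved that $\pi(F_{3,3})=3/4$. Flag algebra bounds for small open cases are collected by Balogh, Clemen and Lidick\'y~\cite{BCL}; they include $\pi_2(K_4)\le0.529$ and $\pi_2(K_5)\le0.74$.

More is known about the uniform Tur\'an density, where the host must be dense on all linear-sized vertex sets. For $K_4$ it was recently shown to be $1/2$~\cite{B,KKLLSW}. For $S_{k+1}$, a construction of Reiher, R\"odl and Schacht~\cite{RRS} gives the lower bound $(k^2-3k+3)/k^2$, which holds for the codegree density too. Lamaison and Wu~\cite{LW} proved that this is the uniform Tur\'an density when $k\ge47$. The two densities coincide for $K_4^-$, as discussed in~\cite{FPVV}. By Theorem~\ref{thm:cone} they differ for all large stars, but only by $O(1/k^2)$.

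Our construction for cones modifies the one in~\cite{RRS}. The inclusion--exclusion which begins the proof of Lemma~\ref{lem:overlap} follows the palette arguments of~\cite{L,LW}. The use of pairs of similar vertices has a precedent in Ramsey--Tur\'an theory~\cite{EHSS}.

\subsection{Organization of the paper}
Theorems~\ref{thm:cone}, \ref{thm:F33} and~\ref{thm:K5} are proved in Sections~\ref{sec:cone}, \ref{sec:F33} and~\ref{sec:K5}, which can be read independently. Section~\ref{sec:nagle} contains the new proof for $K_4^-$, and Section~\ref{sec:end} some open problems.

\section{Limits and the codegree density of cones}\label{sec:cone}

\subsection{Limits of $3$-graphs}
A \emph{hypergraphon} is a measurable function $W(x_1,x_2,x_3,x_{12},x_{13},x_{23})$ from $[0,1]^6$ to $[0,1]$ which is invariant under permutations of the indices $1,2,3$, where $x_{ij}=x_{ji}$. For a $3$-graph $F$ put
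\[t(F,W)=\E\prod_{ijl\in E(F)}W(x_i,x_j,x_l,x_{ij},x_{il},x_{jl}),\]
all variables being independent and uniform in $[0,1]$. We use the following theorem of Elek and Szegedy~\cite{ES}, in the form given in~\cite{Z}.

\begin{theorem}\label{thm:limit}
Every sequence of $3$-graphs with orders tending to infinity has a subsequence $(H_n)$ for which there is a hypergraphon $W$ such that, for every $F$, the homomorphism density of $F$ in $H_n$ tends to $t(F,W)$.
\end{theorem}

Define the \emph{codegree function} of $W$ by $d(x_1,x_2,x_{12})=\int W\,dx_3\,dx_{13}\,dx_{23}$.

\begin{lemma}\label{lem:limit}
For every non-empty $3$-graph $F$ there is a hypergraphon $W$ with $t(F,W)=0$ and $d\ge\pi_2(F)$ almost everywhere.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:limit} to $F$-free $3$-graphs attaining $\mathrm{ex}_2(n,F)$. Clearly $t(F,W)=0$. The $j$th moment of $d$ is the density of the $3$-graph formed by $j$ edges through a common pair. Hence the normalised codegree of a random pair in $H_n$ converges to $d$ in moments, and therefore in distribution.
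\end{proof}

Fix $k$, let $W$ be given by Lemma~\ref{lem:limit} for $F=S_{k+1}$, and put $\tau=1-\pi_2(S_{k+1})$. For $x\in[0,1]$ and points $v=(y,p)$ and $w=(z,q)$ of $[0,1]^2$, let
\[B_x(v,w)=\begin{cases}1&\text{if }\int W(x,y,z,p,q,r)\,dr=0,\\0&\text{otherwise.}\end{cases}\]
Each pair of leaves of $S_{k+1}$ lies in exactly one edge. So for almost every $x$, cliques of order $k+1$ have density zero in the graph $1-B_x$. For such $x$ and every bounded measurable $f\ge0$ on $[0,1]^2$,
\begin{equation}\label{eq:turan}
\iint B_x(v,w)f(v)f(w)\,dv\,dw\ \ge\ \frac1k\left(\int f\right)^2.
\end{equation}
This weighted form of Tur\'an's theorem follows by applying the usual one to a large sample drawn with density proportional to $f$.

\subsection{Triples which are missing from several links}
Choose the six arguments of $W$ independently and uniformly. For $\{i,j,l\}=\{1,2,3\}$, let $E_i$ be the event that $B_{x_i}((x_j,x_{ij}),(x_l,x_{il}))=1$. On $E_i$ we have $W=0$ almost surely. Hence for every pair $ij$, almost surely
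\begin{equation}\label{eq:codeg}
\PP(E_1\cup E_2\cup E_3\mid x_i,x_j,x_{ij})\le\tau.
\end{equation}
Taking $f=1$ in~\eqref{eq:turan} gives $\PP(E_i)\ge1/k$, and in particular $\tau>0$. If the three events were disjoint we would have $\tau\ge3/k$. To measure their overlap, let
\[\alpha_x(v,z)=\int B_x(v,(z,q))\,dq\]
and consider the random variables
\[a=\alpha_{x_1}((x_2,x_{12}),x_3),\qquad a'=\alpha_{x_1}((x_3,x_{13}),x_2),\qquad b=\alpha_{x_2}((x_1,x_{12}),x_3).\]
Given $x_1,x_2,x_3,x_{12}$, the event $E_1$ depends only on $x_{13}$ and $E_2$ only on $x_{23}$. They are therefore conditionally independent, with probabilities $a$ and $b$. Swapping the indices $1,2$ exchanges $a$ and $b$, and swapping $2,3$ exchanges $a$ and $a'$. Set
\[s=\E a^2\qquad\text{and}\qquad R=\E\big[\one_{E_1}(1-a)(1-a')\big].\]

\begin{lemma}\label{lem:overlap}
$R+s/4\le\tau/3$.
\end{lemma}
\begin{proof}
Let $\kappa=\PP(E_1\cap E_2)=\E[ab]$, let $\rho=\E[\one_{E_1}aa']$, and let $\nu=\PP(E_1\cap E_2\cap E_3)$. Since $\E[\one_{E_1}a]=\E[\one_{E_1}a']=s$, we have $R=\PP(E_1)-2s+\rho$. By~\eqref{eq:codeg} and inclusion--exclusion,
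\begin{equation}\label{eq:IE}
\tau\ge3\PP(E_1)-3\kappa+\nu=3R+3(s-\kappa)+3(s-\rho)+\nu.
\end{equation}
Note that $s-\kappa=\frac12\E(a-b)^2\ge0$, and that
\[\rho\le\tfrac12\E\big[\one_{E_1}(a^2+a'^2)\big]=\E a^3\le s.\]
Next, using $\one_{E_2}\one_{E_3}\ge1-(1-\one_{E_2})-(1-\one_{E_3})$ and symmetry,
\[\nu\ge\E\big[\one_{E_1}aa'\one_{E_2}\one_{E_3}\big]\ge\rho-2\E\big[\one_{E_1}a(1-\one_{E_2})\big]=\rho-2\E\big[a^2(1-b)\big].\]
Moreover,
\[\E\big[a^2(1-b)\big]=s-\E a^3+\tfrac12\E\big[(a+b)(a-b)^2\big]\le(s-\rho)+2(s-\kappa).\]
Thus $\nu\ge s-3(s-\rho)-4(s-\kappa)$. Replacing $\nu$ by $\frac34\nu$ in~\eqref{eq:IE} and inserting this bound gives $\tau\ge3R+\frac34s$.
\end{proof}

\subsection{Concentrating on a few clusters}
We now apply~\eqref{eq:turan} to a function supported on a few short intervals of vertices. This allows us to discount the pairs on which $\alpha_x$ is large. In return, pairs within one interval acquire positive weight. They are controlled because~\eqref{eq:codeg} holds pointwise, however short the intervals are.

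\begin{lemma}\label{lem:sample}
If $\tau\le1/10$, then $\displaystyle\frac1k\le\frac{R+s/4}{(1-\tau)^2}+\frac{25}2\tau^2$.
\end{lemma}
\begin{proof}
Let $N=\lfloor1/(5\tau)\rfloor\ge2$ and $\lambda=1/(1-\tau)$. Then $N\ge1/(10\tau)$ and $\lambda^N\le1/(1-N\tau)\le5/4$. Define
\[\bar\alpha_x(v)=\int\alpha_x(v,z)\,dz,\qquad\sigma_x(v)=\int\alpha_x(v,z)^2\,dz,\qquad\psi_x(v,z)=\frac{1-\alpha_x(v,z)}{1-\bar\alpha_x(v)}.\]
By~\eqref{eq:codeg} we have $\bar\alpha_x(v)\le\tau$ outside a null set, on which we put $\psi_x(v,z)=1$ and which we ignore from now on. Thus $0\le\psi_x\le\lambda$ and $\int\psi_x(v,z)\,dz=1$. The mean of $\sigma_x(v)$ over $x$ and $v$ is $s$.

Let $c_x(v,w)=\int\psi_x(v,u)\psi_x(w,u)\,du$. Then $0\le c_x\le\lambda$, and
\[c_x(v,w)-1=\frac{\int\alpha_x(v,u)\alpha_x(w,u)\,du-\bar\alpha_x(v)\bar\alpha_x(w)}{(1-\bar\alpha_x(v))(1-\bar\alpha_x(w))}\le\lambda^2\,\frac{\sigma_x(v)+\sigma_x(w)}2.\]
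The mean value theorem now gives
\begin{equation}\label{eq:power}
c_x(v,w)^{N-2}\le1+N\lambda^{N-1}\,\frac{\sigma_x(v)+\sigma_x(w)}2.
\end{equation}

Divide $[0,1]$ into $m$ equal intervals, and let $I(z)$ be the one containing $z$. Choose $z_1,\dots,z_N$ independently and uniformly. For fixed $x$ and for $v=(y,p)$, put
\[f_i(v)=m\,\one_{\{y\in I(z_i)\}}\prod_{j\ne i}\psi_x(v,z_j),\qquad f=\frac1N\sum_{i=1}^Nf_i.\]
By independence $\E f(v)=1$ for every $v$, so $\E(\int f)^2\ge1$. Averaging~\eqref{eq:turan} over $x$ and the $z_i$, we get
\begin{equation}\label{eq:expand}
\frac1k\le\frac1{N^2}\sum_{i,j}\iiint B_x(v,w)\,\E[f_i(v)f_j(w)]\,dv\,dw\,dx.
\end{equation}

Write $w=(z,q)$. For $i=j$ we have
\[\E[f_i(v)f_i(w)]=m\,\one_{\{I(y)=I(z)\}}\,c_x(v,w)^{N-1}\le\tfrac54m\,\one_{\{I(y)=I(z)\}}.\]
For almost every $(y,z)$, the integral of $B_x(v,w)$ over $x,p,q$ is at most $\tau$, by~\eqref{eq:codeg} for the pair $23$. The diagonal terms therefore contribute at most $5\tau/(4N)\le\frac{25}2\tau^2$ to~\eqref{eq:expand}, for every $m$.

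For $i\ne j$ we have
\[\E[f_i(v)f_j(w)]=\psi^m_x(v,z)\,\psi^m_x(w,y)\,c_x(v,w)^{N-2},\]
where $\psi_x^m(v,z)$ is the average of $\psi_x(v,\cdot)$ over $I(z)$. As $m\to\infty$, these averages stay bounded and converge to $\psi$ in $L^1$. By~\eqref{eq:power}, the off-diagonal terms contribute in the limit at most
\begin{align*}
\iiint B_x(v,w)\psi_x(v,z)\psi_x(w,y)c_x(v,w)^{N-2}
&\le\lambda^2\left(R+N\lambda^{N-1}\iint\bar\alpha_x(v)\sigma_x(v)\,dv\,dx\right)\\
&\le\lambda^2\left(R+\tfrac54N\tau s\right)\le\lambda^2(R+s/4).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cone}}
The cone $S(G)$ lies in a blow-up of $S_{k+1}$, so for the upper bound it suffices to show that $\tau\ge3/k-400/k^2$. The right-hand side is always less than $1/10$, so we may assume that $\tau\le\min(1/10,3/k)$. Then $(1-\tau)^{-2}\le1+3\tau$, and Lemmas~\ref{lem:overlap} and~\ref{lem:sample} give
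\[\frac3k\le\tau(1+3\tau)+\frac{75}2\tau^2\le\tau+\frac{400}{k^2}.\]

For the lower bound we use the following construction.

\begin{construction}\label{con:cone}
Let $\ell=k-1$, and split $[n]$ into $r\ge2$ almost equal parts. If $x,y$ lie in the same part, put $c_x(y)=c_y(x)=*$. If $x<y$ lie in different parts, choose $c(xy)\in\mathbb Z_\ell$ uniformly and independently, and put $c_x(y)=c(xy)$ and $c_y(x)=c(xy)+1$. Let $xyz$ be an edge if $c_x(y)\ne c_x(z)$, $c_y(x)\ne c_y(z)$ and $c_z(x)\ne c_z(y)$.
\end{construction}

The map $c_x$ is a proper $k$-colouring of the link of $x$, so there is no copy of $S(G)$.

A triple meeting exactly two parts is an edge with probability $1-1/\ell$. A triple $x<y<z$ meeting three parts is an edge unless one of
\[c(xy)=c(xz),\qquad c(xy)+1=c(yz),\qquad c(xz)=c(yz)\]
holds. Each equation has probability $1/\ell$, any two together have probability $1/\ell^2$, and the three are inconsistent. All these probabilities are unchanged if we condition on the colour of one pair. Given the colour of $xy$, the triples containing $xy$ are independent. By Chernoff's inequality and a union bound, with high probability the normalised codegrees are, up to $o(1)$,
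\begin{equation}\label{eq:degrees}
\Big(1-\frac1r\Big)\Big(1-\frac1\ell\Big)\qquad\text{and}\qquad\frac2r\Big(1-\frac1\ell\Big)+\Big(1-\frac2r\Big)\Big(1-\frac3\ell+\frac3{\ell^2}\Big)
\end{equation}
for pairs inside a part and across parts respectively. For $r=k+1$ these equal $(k^2-2k)/(k^2-1)$ and $(k^2-3k+3)/(k^2-1)$. As $k\ge3$, the second is the minimum.\qed

\section{The codegree density of $F_{3,3}$}\label{sec:F33}

The $3$-graph $F_{3,3}$ is not $2$-colourable: two of $x,y,z$ would share a colour, forcing $a,b,c$ to take the other one. So the $3$-graph of all triples meeting both sides of a balanced bipartition is $F_{3,3}$-free, and $\pi_2(F_{3,3})\ge1/2$.

For the upper bound we show that every very sparse set gives rise to a larger, fairly sparse one. We need the weak regularity lemma of Frieze and Kannan~\cite{FK} for $3$-graphs.

\begin{lemma}\label{lem:FK}
For every $\rho>0$ there is $M$ such that every $n$-vertex $3$-graph has a vertex partition $V_1,\dots,V_m$ with $m\le M$, and numbers $d_{ijl}\in[0,1]$, such that every vertex set $U$ satisfies
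\[\Big|6e(U)-\sum_{i,j,l\in[m]}d_{ijl}\,|U\cap V_i|\,|U\cap V_j|\,|U\cap V_l|\Big|\le\rho n^3.\]
\end{lemma}

Call $U$ \emph{$\theta$-sparse} if $6e(U)\le\theta n^3$.

\begin{lemma}\label{lem:grow}
For all $\eta\in(0,1)$ and $\theta>0$ there is $\theta'>0$ such that the following holds for large $n$. Let $H$ be an $F_{3,3}$-free $3$-graph on $n$ vertices with $\delta_2(H)\ge(1/2+4\eta)n$. If $U$ is $\theta'$-sparse, then there is a $\theta$-sparse set $U'$ with $|U'|\ge|U|+2\eta n$.
\end{lemma}
\begin{proof}
By Goodman's bound~\cite{G}, a large graph of edge density $\beta$ has triangle density at least $\beta(2\beta-1)-o(1)\ge\beta-1/2-o(1)$. Fix $L\ge3$ such that the error is at most $\eta$ for graphs on $L$ vertices. Apply Lemma~\ref{lem:FK} with $\rho=\theta\eta^3/2$. By Ramsey's theorem there is $Q$ such that every colouring of the triples of a $Q$-set with $2^M$ colours has a monochromatic $L$-set. Put $\theta'=\eta^3/Q^2$.

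Call a pair \emph{bad} if it has more than $\eta n$ neighbours in $U$. We claim that some $Q$-set $A_0$ contains no bad pair. If $|U|\le\eta n$, any $Q$-set will do. Otherwise, $U$ contains at most $3e(U)/(\eta n)$ bad pairs, which is a proportion at most $2\theta'/\eta^3=2/Q^2$ of its pairs. A random $Q$-subset of $U$ then contains fewer than one bad pair on average.

For a triple $T=xyz$, let $N(T)=N(xy)\cap N(xz)\cap N(yz)$. This set is disjoint from $T$, and it spans no edge because $H$ is $F_{3,3}$-free. Colour each triple $T\subseteq A_0$ by the set
\[\{i\in[m]:\ |N(T)\cap V_i|\ge\eta|V_i|\}.\]
Let $A\subseteq A_0$ be an $L$-set all of whose triples have the same colour $J$, and put $U'=\bigcup_{i\in J}V_i$. Lemma~\ref{lem:FK}, applied to $N(T)$ for one triple $T\subseteq A$, gives
\[\eta^3\sum_{i,j,l\in J}d_{ijl}|V_i||V_j||V_l|\le\rho n^3.\]
Applying it to $U'$, we obtain $6e(U')\le(\rho/\eta^3+\rho)n^3\le\theta n^3$. So $U'$ is $\theta$-sparse.

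For a vertex $v$, let $\beta(v)$ be the proportion of pairs $xy\subseteq A$ with $v\in N(xy)$, and let $\gamma(v)$ be the proportion of triples $T\subseteq A$ with $v\in N(T)$. These are the edge and triangle densities of a graph on $A$, so $\beta(v)\le1/2+\eta+\gamma(v)$. Since $A$ has no bad pair, $\sum_{v\in U}\beta(v)\le\eta n$. By the definition of $J$, we have $\sum_{v\notin U'}\gamma(v)\le\eta n$. Summing separately over $U$, over $U'\setminus U$ and over the remaining vertices,
\begin{align*}
\Big(\frac12+4\eta\Big)n\le\sum_v\beta(v)&\le\eta n+|U'\setminus U|+\frac{n-|U|-|U'\setminus U|}2+2\eta n\\
&\le\Big(\frac12+3\eta\Big)n+\frac{|U'|-|U|}2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F33}]
Suppose that $\pi_2(F_{3,3})>1/2+4\eta$ for some $\eta>0$, and fix an integer $K>1/(2\eta)$. Let $\theta_0=1$, and let $\theta_{i+1}$ be the constant $\theta'$ which Lemma~\ref{lem:grow} gives for $\theta=\theta_i$. Take a sufficiently large $F_{3,3}$-free $H$ with $\delta_2(H)\ge(1/2+4\eta)n$. The empty set is $\theta_K$-sparse. Applying the lemma $K$ times produces a set of at least $2K\eta n>n$ vertices, a contradiction.
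\end{proof}

\section{A $K_5$-free construction}\label{sec:K5}

\begin{construction}\label{con:K5}
Split $[n]$ into four almost equal parts. Form a graph $\Gamma$ by joining each pair of vertices from different parts independently with probability $p$. The edges of $H$ are
\begin{enumerate}
\item[(i)] the triples which meet exactly two parts and contain at most one edge of $\Gamma$, and
\item[(ii)] the triples which meet three parts and contain exactly one edge of $\Gamma$.
\end{enumerate}
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:K5}]
Suppose that a $5$-set $Q$ spans a copy of $K_5$ in $H$. No edge of $H$ contains two edges of $\Gamma$, so $\Gamma$ induces a matching on $Q$. No edge of $H$ lies inside a part, so the pairs of $Q$ lying inside a part form a second matching. A union of two matchings is bipartite. Hence some three vertices of $Q$ contain no pair from either matching. They meet three parts and contain no edge of $\Gamma$, so they do not form an edge of $H$. This contradiction shows that $H$ is $K_5$-free.

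By Chernoff's inequality and a union bound, with high probability every pair $xy$ satisfies
\[\frac{|N(xy)|}n=o(1)+\begin{cases}\frac34(1-p^2)&\text{if $x,y$ lie in the same part,}\\[2pt]
\frac12(1-p)+\frac12(1-p)^2&\text{if }xy\in E(\Gamma),\\[2pt]
\frac12+p(1-p)&\text{otherwise.}\end{cases}\]
Take $p=(5-\sqrt{13})/6$, a root of $3p^2-5p+1$. The last two values are then both $(5+2\sqrt{13})/18$, and the first exceeds $0.7$.
\end{proof}

\section{The codegree density of $K_4^-$ without flag algebras}\label{sec:nagle}

The cyclic triangles of a random tournament show that $\pi_2(K_4^-)\ge1/4$. We give a new proof of the matching upper bound from~\cite{FPVV}. Let $\delta=\pi_2(K_4^-)$, let $W$ be given by Lemma~\ref{lem:limit}, and write $W_x(y,z,p,q,r)=W(x,y,z,p,q,r)$. The function $D$ in the next lemma describes the neighbourhood of a pair formed by two copies of $x$.

\begin{lemma}\label{lem:twin}
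There are $x\in[0,1]$ and a measurable $D:[0,1]^3\to[0,1]$ such that $\int D\ge\delta$ and, almost everywhere, $d(x,y,p)\ge\delta$ and
\begin{align}
D(y,p,p')\,D(z,q,q')\,\big(W_x(y,z,p,q,r)+W_x(y,z,p',q',r)\big)&=0,\label{eq:t1}\\
D(y,p,p')\,W_x(y,z,p,q,r)\,W_x(y,z,p',q',r)&=0.\label{eq:t2}
\end{align}
\end{lemma}
\begin{proof}
Consider the values of $W$ on the four triples of $\{1,2,3,4\}$. Call $(x_1,x_2,x_{12})$ \emph{good} if $d(x_1,x_2,x_{12})\ge\delta$ and the product of any three of these values vanishes for almost every choice of the other variables. Almost every $(x_1,x_2,x_{12})$ is good.

Since $L^1$ is separable, almost every $x$ has the following property: each $L^1$-neighbourhood of $W_x$ contains $W_{x'}$ for a set of $x'$ of positive measure. Fix such an $x$ for which $(x,x',g)$ is good for almost all $(x',g)$. Choose good triples $(x,x'_n,g_n)$ with $W_{x'_n}\to W_x$ in $L^1$, and hence in $L^2$. Put $D_n(y,p,p')=W(x,x'_n,y,g_n,p,p')$. Along a subsequence, $D_n$ converges weakly in $L^2$ to some $D$ with $0\le D\le1$ and $\int D\ge\delta$. Then $D_n\otimes D_n$ converges weakly to $D\otimes D$.

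By goodness, \eqref{eq:t1} and~\eqref{eq:t2} hold with $D_n$ in place of $D$ and with $W_{x'_n}$ in place of the second occurrence of $W_x$. Integrate and let $n\to\infty$. The limiting integrals are zero, and their integrands are non-negative.
\end{proof}

Let $X$ be the set of $(y,p)$ with $\int D(y,p,p')\,dp'>0$, and let $Y$ be the set of $(y,p')$ with $\int D(y,p,p')\,dp>0$. Let $Z=[0,1]^2\setminus(X\cup Y)$ have measure $\zeta$. By~\eqref{eq:t1}, and up to null sets, $W_x(y,z,p,q,r)$ vanishes when $(y,p)\in X\cap Y$ and $(z,q)\notin Z$.

Call $(y,p_1,\dots,p_j)$ a \emph{$j$-clique} if all $(y,p_i)$ lie in $X\cap Y$ and $D(y,p_i,p_l)+D(y,p_l,p_i)>0$ whenever $i\ne l$. Suppose that the $j$-cliques have positive measure. For almost every one of them and almost every $(z,r)$, equation~\eqref{eq:t2} shows that $\int W_x(y,z,p_i,q,r)\,dq$ is positive for at most one $i$. This integral is at most the measure of $\{q:(z,q)\in Z\}$. Summing over $i$ and integrating over $(z,r)$ gives $j\delta\le\zeta$. Let $\omega$ be the largest such $j$, with $\omega=0$ if $X\cap Y$ is null.

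For fixed $y$, let $a,b,c$ be the measures of the fibres of $X\setminus Y$, $X\cap Y$ and $Y\setminus X$ over $y$. The mean of $a+b+c$ is $1-\zeta\le1-\omega\delta$. Up to null sets, $D(y,p,p')$ vanishes unless $(y,p)\in X$ and $(y,p')\in Y$. If $\omega=0$, then $\iint D(y,\cdot,\cdot)\le ac\le1/4$, and we are done. Otherwise Tur\'an's theorem gives, for almost every $y$,
\[\iint D(y,\cdot,\cdot)\le ab+bc+ac+\Big(1-\frac1\omega\Big)b^2\le\begin{cases}\frac13(a+b+c)^2&\text{if }\omega=1,\\[2pt](1-\frac1\omega)(a+b+c)^2&\text{if }\omega\ge2.\end{cases}\]
We integrate over $y$, using $a+b+c\le1$. If $\omega=1$, then $\delta\le(1-\delta)/3$. If $\omega\ge2$, then $\delta\le(1-1/\omega)(1-\omega\delta)$, that is, $\delta\le(\omega-1)/\omega^2$. In both cases $\delta\le1/4$.\qed

\section{Concluding remarks}\label{sec:end}

\subsection{Exact values for stars}
Theorem~\ref{thm:cone} leaves the second-order term open. Taking $r=\lceil k/2\rceil+2$ in~\eqref{eq:degrees} gives $\pi_2(S_{k+1})\ge1-3/k+8/k^2-O(1/k^3)$. Taking $r=4$ makes the two values in~\eqref{eq:degrees} equal, both when $k=3$ and when $k=4$. This yields $\pi_2(S_4)\ge3/8$ and $\pi_2(S_5)\ge1/2$.

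\begin{problem}
Decide whether these two bounds are sharp, and determine the second-order term of $\pi_2(S_{k+1})$.
\end{problem}

\subsection{The codegree threshold of $F_{3,3}$}
The proof of Theorem~\ref{thm:F33} does not describe the near-extremal $3$-graphs.

\begin{problem}
Is $\mathrm{ex}_2(n,F_{3,3})=\lfloor n/2\rfloor$ for all large $n$?
\end{problem}

\subsection{Complete $3$-graphs}
Constructions~\ref{con:cone} and~\ref{con:K5} combine a partition into a few independent sets with a random colouring of the pairs. We have no reason to believe that Construction~\ref{con:K5} is optimal. It would be of particular interest to know whether a construction of this kind can exceed $1/2$ for $K_4$.

\end{document}
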